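\documentclass[11pt,letterpaper,leqno]{article}
\usepackage[hmargin=2.2cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{An exact count in Erd\H{o}s' maximum modulus points problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked whether the number of maximum modulus points of a non-monomial entire function on the circle of radius $r$ can tend to infinity with $r$. Gl\"ucksam and Pardo-Sim\'on showed that this can happen approximately, and Li recently proved that it cannot happen exactly. We determine the number of these points for every transcendental entire function. Outside a discrete set of radii they form a single orbit of the group of rotations and reflections preserving $|f|$. Hence there are $\mu$ or $2\mu$ of them, where $\mu$ is the order of rotational symmetry of $|f|$. This sharpens Li's bound and proves a conjecture of Evdoridou, Pardo-Sim\'on and Sixsmith for transcendental functions. We also show that the approximate solution can be made as accurate as one wishes, by a function with only one maximum modulus point on all but a discrete set of circles.
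\end{abstract}

\section{Introduction}
Given an entire function $f$ and $r\ge 0$, write
\[
M(r)=M_f(r):=\max_{|z|=r}|f(z)|,
\]
and call $z$ a \emph{maximum modulus point} if $|f(z)|=M(|z|)$. Unless $f$ is a monomial, each circle centred at the origin carries finitely many such points, and we set
\[
v(r)=v_f(r):=\#\{z\colon |z|=r\text{ and }|f(z)|=M(r)\}.
\]
The following problem dates from 1964; see \cite[Problems 2.16 and 2.49]{HL}.

\begin{quest}[Erd\H{o}s]
Is there a non-monomial entire function for which
\begin{enumerate}[label=(\alph*),nosep]
\item $\limsup_{r\to\infty}v(r)=\infty$?
\item $\liminf_{r\to\infty}v(r)=\infty$?
\end{enumerate}
\end{quest}

The function $v$ is bounded when $f$ is a polynomial, so the problem concerns transcendental functions. Herzog and Piranian \cite{HP} settled (a) with an example satisfying $v(n)=n$ for all positive integers $n$, and Pardo-Sim\'on and Sixsmith \cite{PS} have since given an example of finite order. Towards (b), Gl\"ucksam and Pardo-Sim\'on \cite{GP} built an entire function such that, for each fixed $\eps>0$, both of the sets
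\begin{equation}\label{eq:approx}
\{z\colon |z|=r,\ |f(z)|>M(r)-\eps\}\quad\text{and}\quad\{z\colon |z|=r,\ |f(z)|<\eps\}
\end{equation}
have a number of components that tends to infinity with $r$. Nevertheless, the answer to (b) is negative. Write
\[
f(z)=cz^{n}\big(1+a_kz^k+a_{k+1}z^{k+1}+\cdots\big),\qquad ca_k\neq0,\quad k\ge1.
\]
Li \cite{Li} proved that $v(r)\le 2k$ for all $r$ outside a locally finite subset of $(0,\infty)$.

The integer $k$ sees only the first two terms of $f$. The obvious lower bound for $v$ involves a different integer, the \emph{inner degree}
\[
\mu=\mu_f:=\gcd\{j\ge1\colon a_j\ne0\}.
\]
It divides $k$, and may equal $1$ however large $k$ is. Since $|f|$ is invariant under rotation by $2\pi/\mu$, the number $v(r)$ is a multiple of $\mu$. The gap between $\mu$ and $k$ has been studied for small $r$. Hayman \cite{Hayman} showed that near the origin the maximum modulus points form at most $k$ curves. Evdoridou, Pardo-Sim\'on and Sixsmith \cite{EPS} showed that there are exactly $\mu$ curves unless the coefficients satisfy an exceptional condition. They conjectured that the only other possibility is $2\mu$ \cite[Conjecture 1.6]{EPS}, and verified this for polynomials of degree less than four.

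Our main result closes this gap, at small and large radii alike. Let $\Sym(f)$ be the group of those rotations $z\mapsto cz$ and reflections $z\mapsto c\bar z$, $|c|=1$, that leave $|f|$ invariant. We call a set of radii \emph{discrete} if it has finitely many points in every bounded interval; in particular, it does not accumulate at $0$.

\begin{thm}\label{thm:main}
Let $f$ be a transcendental entire function. For every $r>0$ outside a discrete set, the maximum modulus points of modulus $r$ form a single orbit of $\Sym(f)$. In particular, for these $r$,
\[
v(r)=\mu\qquad\text{or}\qquad v(r)=2\mu .
\]
The second case can occur only if $c_1f(c_2z)$ has real Taylor coefficients for some $|c_1|=|c_2|=1$.
\end{thm}

Thus a tie for the maximum that persists over an interval of radii is always caused by a global symmetry. Both values occur: $\exp(z^\mu-z^{2\mu}/4)$ has $v(r)=\mu$ for $r\le1$ and $v(r)=2\mu$ for $r>1$; see \cite{Li}. The example of Herzog and Piranian shows that the exceptional set may be infinite. Taking $r$ small, we obtain the following.

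\begin{cor}
The conjecture of Evdoridou, Pardo-Sim\'on and Sixsmith holds for every transcendental entire function.
\end{cor}

Our second result strengthens the theorem of \cite{GP} itself. It shows that no tolerance, however quickly it shrinks, can be allowed in Theorem \ref{thm:main}.

\begin{thm}\label{thm:approx}
Let $\eps,N\colon[0,\infty)\to(0,\infty)$ be continuous. There is a transcendental entire function $f$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $r\ge3$, the circle $\{|z|=r\}$ contains points $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$, in this cyclic order and with $n\ge N(r)$, such that
\[
|f(\alpha_j)|>M(r)-\eps(r)\qquad\text{and}\qquad|f(\beta_j)|<\eps(r).
\]
\item $v(r)=1$ for every $r>0$ outside a discrete set.
\end{enumerate}
\end{thm}

If $\eps(r)\to0$ and $N(r)\to\infty$, then for each fixed $\eps>0$ and all large $r$, both sets in \eqref{eq:approx} have at least $N(r)$ components. This recovers the theorem of \cite{GP}.

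The proof of Theorem \ref{thm:main} starts as Li's does. Maximum modulus points are encoded as pairs $(z,w)$ at which $zf'/f$ and its reflection take the same value, and we use his observation that at most $2k$ such pairs share a given value and a given small product $zw$. The new step is to show that an unexplained tie forces the pairs to move on an \emph{algebraic} curve, and then to rule out such a curve by examining it at infinity. The proof of Theorem \ref{thm:approx} borrows from \cite{GP} the idea of keeping the function small on a region reserved for later use, but needs only Runge's theorem in place of H\"ormander's.

\begin{rmk}
Our argument uses that $zf'/f$ has a pole or an essential singularity at infinity. It does not cover polynomials, and we do not know whether Theorem \ref{thm:main} holds for them. We make no claim about the growth of the function in Theorem \ref{thm:approx}.
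\end{rmk}

\section{Definitions, notation, and preliminary results}
\subsection{Symmetries and maximum curves}
In Sections 2--4, $f$ is a transcendental entire function. Dividing by a monomial changes neither $v$ nor $\Sym(f)$, so we assume that $f(0)=1$. For a function or germ $h$, put $h^*(z):=\overline{h(\bar z)}$. Define
\[
A(z):=\frac{zf'(z)}{f(z)}\qquad\text{and}\qquad B:=A^*.
\]
Both are meromorphic in $\C$, have a zero of order $k$ at the origin, and have only simple poles. Angular differentiation shows that $A$ is real at every maximum modulus point.

\begin{obs}\label{obs:sym}
Let $|c|=1$. Then
\begin{align*}
(z\mapsto cz)\in\Sym(f)&\iff f(cz)\equiv f(z)\iff A(cz)\equiv A(z),\\
(z\mapsto c\bar z)\in\Sym(f)&\iff f(cz)\equiv f^*(z)\iff A(cz)\equiv B(z).
\end{align*}
Consequently, $\Sym(f)$ contains exactly $\mu$ rotations, and its orbits in $\C\setminus\{0\}$ have $\mu$ or $2\mu$ points. It contains a reflection if and only if $f(c_2z)$ has real coefficients for some $|c_2|=1$.
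\end{obs}
\begin{proof}
Two entire functions that equal $1$ at the origin coincide if they have the same modulus, or the same logarithmic derivative. This gives the equivalences. For the last statement, note that $a_jc_2^{2j}=\bar a_j$ says that $a_jc_2^j$ is real.
\end{proof}

The next lemma goes back to Blumenthal \cite{Blumenthal}. We include the short argument, which is essentially the one in \cite{Li}.

\begin{lem}\label{lem:curves}
Every $r>0$ outside a discrete set lies in an open interval $I$ on which there are finitely many real analytic functions $z_j\colon I\to\C$ such that, for all $s\in I$, the maximum modulus points of modulus $s$ are the points $z_j(s)$.
\end{lem}
\begin{proof}
Fix $r_0\ge0$. Near each of the finitely many maximum modulus points of modulus $r_0$, the set $\{\Im A=0\}$ consists of finitely many analytic arcs issuing from that point. By compactness, these arcs contain all maximum modulus points of modulus close to $r_0$.

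None of the arcs lies on a circle centred at $0$: otherwise $|f|$ would be constant on that circle, and $f$ would be a monomial. Hence, after shortening, each arc is parametrized by $s=|z|$ on one side of $r_0$, as a convergent series in a fractional power of $|s-r_0|$. The values of $|f|^2$ along it are given by a series of the same kind. Two such series are either identical or strictly ordered for $s$ close to $r_0$ on a given side. So the conclusion holds at every radius in a punctured neighbourhood of $r_0$.
\end{proof}

\subsection{The strategy and the tools}
A \emph{branch} at $t\in\C$ is a germ at $t$ of a holomorphic inverse of $A$ or of $B$. We shall see that two of the curves in Lemma \ref{lem:curves} give two branches of $A^{-1}$ having the same modulus along a real interval. Theorem \ref{thm:main} will therefore follow from the next statement.

\begin{prop}\label{prop:rigid}
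Let $z_1,z_2$ be branches of $A^{-1}$ at a real point $t_*$, and let $w_j:=z_j^*$ be the corresponding branches of $B^{-1}$. Suppose that
\begin{equation}\label{eq:rel}
z_1w_1=z_2w_2.
\end{equation}
Then $z_2/z_1$ or $w_2/z_1$ is constant.
\end{prop}

We argue by contradiction, assuming until the end of Subsection \ref{sec:trans} that neither ratio is constant. In Section 3 we show that the four germs extend to meromorphic functions on one compact Riemann surface. In Section 4 we find a combination of their powers that vanishes at all of their poles, hence identically, and this combination factors.

Besides standard facts, we use four classical results.
\begin{itemize}
\item \emph{Gross' star theorem} \cite[Chapter XI]{Nevanlinna}. A holomorphic branch of the inverse of a function meromorphic in $\C$ can be continued holomorphically along almost every ray from its centre.
\item \emph{Neumann's lemma} \cite{Neumann}. No group is a union of finitely many cosets of subgroups of infinite index.
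\item \emph{Rad\'o's theorem} \cite[Chapter 12]{Rudin}. A continuous function on a plane domain that is holomorphic off its zero set is holomorphic.
\item \emph{The Leau--Fatou flower theorem} \cite[\S10]{Milnor}. Let $\tau\ne\mathrm{id}$ be a holomorphic germ with a fixed point of multiplier $1$, and let $V$ be a small neighbourhood of that point. Every other point close enough to it has a neighbourhood on which the iterates of $\tau$, or those of $\tau^{-1}$, stay in $V$ and converge to the fixed point.
\end{itemize}

\section{An algebraic curve}
\begin{lem}\label{lem:algebraic}
The field $\C(z_1,z_2,w_1,w_2)$ has transcendence degree one over $\C$.
\end{lem}
If $A$ is rational this is clear, as the four germs are algebraic functions of $t$. In the rest of this section we prove it when $A$ is transcendental.

Fix $\rho>0$ so that neither $A$ nor $B$ takes any value more than $k$ times in $\{|z|<\rho\}$. Fix $\delta,C>0$ so that the component $U$ of $\{|A|<\delta\}$ containing $0$ is mapped onto $\{|t|<\delta\}$, and
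\begin{equation}\label{eq:small}
|z|\le C|A(z)|^{1/k}\qquad\text{for }z\in U.
\end{equation}

\subsection{Defining the monodromy group}
If $t$ is not a critical value of $A$ or $B$, the branches at $t$ are determined by their values there, and correspond to the points of the countable sets $A^{-1}(t)$ and $B^{-1}(t)$. Call a segment \emph{good} if neither endpoint is a critical value and every branch at either endpoint can be continued along it. Continuability of one branch along a segment is an open condition. So, by the theorems of Gross and Fubini, $[t,t']$ is good for almost every $(t,t')\in\C^2$. Call $t$ \emph{generic} if $[t,t']$ is good for almost every $t'$. Almost all points are generic.

A \emph{good path} is a polygonal path made of good segments. Continuation along it is a bijection between the branches at its endpoints. Any path joining generic points can be uniformly approximated by good paths with the same endpoints, by choosing the interior vertices outside a null set. Hence:
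\begin{equation}\label{eq:good}
\parbox{0.85\textwidth}{if finitely many branches can be continued along a path joining generic points, then the same continuations are obtained along some good path.}
\end{equation}

By Gross' theorem, we can continue our four germs to a generic point $t_0$ with $0<|t_0|<\delta$. We keep their names. Let $G$ be the group of permutations of the branches at $t_0$ induced by closed good paths. Any two points of $A^{-1}(t_0)$ are joined by a path avoiding the poles and critical points of $A$. So, by \eqref{eq:good}, $G$ is transitive on the branches of $A^{-1}$, and likewise on those of $B^{-1}$. Every $G$-image of $(z_1,w_1,z_2,w_2)$ satisfies \eqref{eq:rel}.

For branches $x,y$ at $t_0$, write $x\rightsquigarrow y$ if the orbit of $y$ under the stabilizer $G_x$ is finite, that is, if $G_x\cap G_y$ has finite index in $G_x$. This relation is transitive and $G$-invariant.

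\subsection{Bounding the orbits}
\begin{lem}\label{lem:finite}
For each $x\in\{z_1,w_1\}$ there is $y\in\{z_2,w_2\}$ with $x\rightsquigarrow y$. The same holds with the indices $1$ and $2$ exchanged.
\end{lem}
\begin{proof}
By symmetry, we may take $x=z_1$. After applying an element of $G$, we may assume that $z_1(t_0)\in U$. Suppose that $z_2$ and $w_2$ both have infinite orbits under $H:=G_{z_1}$.

Then so does $w_1$. Indeed, for fixed $s\ne0$ there are only finitely many $a$ with $A(a)=t_0=B(s/a)$, because $B(s/a)\to0\ne t_0$ as $a\to\infty$. By \eqref{eq:rel}, each value of $gw_1$, $g\in H$, thus leaves finitely many possibilities for $gz_2$.

By Neumann's lemma, we can successively choose $g_1,\dots,g_{8k}\in H$ so that each of the three lists $(g_iw_1)$, $(g_iz_2)$, $(g_iw_2)$ consists of distinct branches. We shall continue them to a point where most of the products $z_1\cdot g_iw_1$ are small.

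Pass to the variable $\xi=1/t$, in which our germs are inverse branches of $1/A$ and $1/B$ at $\xi_0=1/t_0$. Let $\Omega$ be the set of $\xi$ such that $z_1$ and all members of the three lists can be continued along $[\xi_0,\xi]$. This is a star-shaped domain on which these branches are holomorphic, and it contains almost every ray from $\xi_0$. Distinct inverse branches of one function are univalent in $\Omega$ and have disjoint images. In particular, this applies to $\psi_i:=g_iw_1$.

Let $J$ be the set of $\theta$ with $|\theta-\arg\xi_0|<\pi/2$ for which the ray $\{\xi_0+Re^{i\theta}\colon R\ge0\}$ lies in $\Omega$. It has measure $\pi$. On these rays $|\xi|\ge\max\{|\xi_0|,R\}$, so $z_1$ stays in $U$, and \eqref{eq:small} gives
\begin{equation}\label{eq:decay}
|z_1(\xi_0+Re^{i\theta})|\le CR^{-1/k}.
\end{equation}
Choose $R_0,K>0$ such that $\{|\xi-\xi_0|\le R_0\}\subset\Omega$ and all $|\psi_i|<K$ on this disc. For large $T$, put
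\[
\Lambda:=T^{1/(2k)},\qquad J_i:=\{\theta\in J\colon|\psi_i(\xi_0+Te^{i\theta})|>\Lambda\},
\]
and let $\chi$ be the indicator function of the annulus $\{K<|w|<\Lambda\}$. If $\theta\in J_i$, then $\psi_i$ crosses this annulus as $R$ runs from $R_0$ to $T$. By the Cauchy--Schwarz inequality,
\[
\log^2\frac\Lambda K\le\Big(\int_{R_0}^T\Big|\frac{\psi_i'}{\psi_i}\Big|\chi(\psi_i)\,dR\Big)^2
\le\log\frac T{R_0}\int_{R_0}^T\Big|\frac{\psi_i'}{\psi_i}\Big|^2\chi(\psi_i)\,R\,dR .
\]
Integrate over $J_i$ and sum over $i$. As the $\psi_i$ are univalent with disjoint images,
\[
\log^2\frac\Lambda K\,\sum_i|J_i|\le\log\frac T{R_0}\int_\C\frac{\chi(w)}{|w|^2}\,dm(w)=2\pi\log\frac T{R_0}\,\log\frac\Lambda K .
\]
Thus $\sum_i|J_i|\le4\pi k+o(1)$ as $T\to\infty$. For large $T$, some $\theta\in J$ therefore lies in fewer than $5k$ of the sets $J_i$. At the point $\xi_0+Te^{i\theta}$, \eqref{eq:rel} and \eqref{eq:decay} give
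\[
|g_iz_2\cdot g_iw_2|=|z_1\psi_i|\le CT^{-1/(2k)}<\rho^2
\]
for more than $3k$ indices $i$. For each of them, $|g_iz_2|<\rho$ or $|g_iw_2|<\rho$. But the values $g_iz_2$ are distinct and have the same image under $A$, so at most $k$ of them have modulus less than $\rho$. The same holds for the values $g_iw_2$, which is a contradiction.
\end{proof}

\subsection{From finite orbits to algebraic equations}
\begin{lem}\label{lem:equation}
If $x\rightsquigarrow y$ and $y\rightsquigarrow x$, then $x$ and $y$ are algebraically dependent over $\C$.
\end{lem}
\begin{proof}
Let $X_1,X_2\in\{A,B\}$ be the functions inverted by $x$ and $y$. Let $\cC$ be the irreducible component of the analytic curve $\{(a,b)\in\C^2\colon X_1(a)=X_2(b)\}$ containing the germ $(x,y)$. We claim that the projection $\pi(a,b)=a$ is proper on $\cC$.

Remove from $\cC$ the discrete set where $a$ or $b$ is a pole or a critical point of the corresponding function. What remains is a connected Riemann surface with local coordinate $t=X_1(a)$. By \eqref{eq:good}, the points of $\cC$ over a generic $t$ are exactly the continuations of $(x,y)$ along good paths from $t_0$ to $t$. Let $d$ be the size of the orbit $G_xy$. By transitivity of $G$, every $a$ with $X_1(a)$ generic, and hence almost every $a$, has exactly $d$ preimages under $\pi$.

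Count preimages with multiplicity on the normalization of $\cC$. As $\pi$ is open, no point has more than $d$ preimages, and the set $W$ of points with exactly $d$ is open and dense. For $a\in W$, let $b_1(a),\dots,b_d(a)$ be the second coordinates of the preimages. Their symmetric polynomials are holomorphic in $W$. If $a\in W$ tends to a point $a_0\in\C\setminus W$, then $\max_j|b_j(a)|\to\infty$, since otherwise $a_0$ would have $d$ preimages too.

Suppose that such an $a_0$ exists, and choose $b_0$ with $(a_0,b_0)\notin\cC$. Near $a_0$ the functions $1/(b_j-b_0)$ are bounded, so their product, extended by $0$ off $W$, is continuous. By Rad\'o's theorem it is holomorphic, and so $a_0$ is isolated in $\C\setminus W$. The $1/(b_j-b_0)$ are then the roots of a monic polynomial with coefficients holomorphic at $a_0$, and one of them tends to $0$. After a substitution $a=a_0+u^n$, some $b_j$ is thus meromorphic in $u$ with a pole at $u=0$. Now $X_2(b_j)=X_1(a)$ shows that $X_2$ has a limit at infinity, which is impossible for a transcendental function. Hence $W=\C$, proving the claim.

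Since $y\rightsquigarrow x$, the other projection is proper as well. So $\min_j|b_j(a)|\to\infty$ as $a\to\infty$, and the entire function $\prod_jb_j$ is a polynomial. For large $a$ it dominates every $b_j$. Hence all the symmetric polynomials of the $b_j$ are polynomials in $a$, and $\cC$ is algebraic.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:algebraic}]
Following the arrows of Lemma \ref{lem:finite}, we eventually enter a cycle. By transitivity, there are $x\in\{z_1,w_1\}$ and $y\in\{z_2,w_2\}$ with $x\rightsquigarrow y$ and $y\rightsquigarrow x$. By Lemma \ref{lem:equation} they are algebraically dependent, and this persists when we continue back to $t_*$. There, $x^*$ and $y^*$ satisfy the conjugate equation.

So either both fields $\C(z_1,z_2)$ and $\C(w_1,w_2)$, or both fields $\C(z_1,w_2)$ and $\C(w_1,z_2)$, have transcendence degree one. In the first case they share the non-constant element $z_2/z_1=w_1/w_2$, and in the second the non-constant element $w_2/z_1=w_1/z_2$. All four germs are algebraic over the field generated by that element.
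\end{proof}

\section{The curve at infinity -- The proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:algebraic}, we may regard $z_1,z_2,w_1,w_2$ as non-constant meromorphic functions on a compact Riemann surface $Y$. They satisfy \eqref{eq:rel} and, away from their poles,
\begin{equation}\label{eq:t}
A(z_1)=A(z_2)=B(w_1)=B(w_2)=:t.
\end{equation}
A \emph{pole of $Y$} will mean a pole of at least one of the four functions. Given an integer $d\ge1$ and constants $(\alpha,\beta)\neq(0,0)$, we write $Z_j:=z_j^d$, $W_j:=w_j^d$ and
\[
L:=\alpha(Z_1-Z_2)+\beta(W_1-W_2).
\]

\begin{obs}\label{obs:L}
We have
\begin{equation}\label{eq:factor}
Z_1L=(Z_1-Z_2)(\alpha Z_1-\beta W_2).
\end{equation}
If $L$ tends to $0$ at every pole of $Y$, then $z_2/z_1$ or $w_2/z_1$ is constant.
\end{obs}
\begin{proof}
The identity follows from $Z_1W_1=Z_2W_2$. Under the hypothesis, $L$ is holomorphic on $Y$ and has a zero, so $L\equiv0$. Then one of the factors in \eqref{eq:factor} vanishes identically.
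\end{proof}

To reach a contradiction, it therefore suffices to find $d,\alpha,\beta$ that work at all the poles at once. We shall twice use the following computation.

\begin{obs}\label{obs:centre}
Let $p,p'\in\C$. Suppose that at some point of $Y$ we have $T:=Z_1-p\to\infty$ and
\[
Z_2-p=\lambda T+o(1),\qquad W_j-p'=\lambda_jT+o(1)\quad(j=1,2)
\]
for some constants $\lambda,\lambda_1,\lambda_2$. Then $p'(Z_1-Z_2)+p(W_1-W_2)\to0$ at that point.
\end{obs}
\begin{proof}
The terms of order $T$ in $Z_1W_1=Z_2W_2$ give $p'+\lambda_1p=\lambda p'+\lambda_2p$. The expression in question equals $\big(p'(1-\lambda)+p(\lambda_1-\lambda_2)\big)T+o(1)$.
\end{proof}

\subsection{The function $A$ is rational}
In this case $f=Pe^Q$ with polynomials $P$ and $Q$, and $q:=\deg Q\ge1$ because $f$ is transcendental. Thus
\[
A(z)=zQ'(z)+n+O(1/z)\quad\text{as }z\to\infty,\qquad n:=\deg P.
\]
At a pole $y$ of $Y$, the function $t$ has a pole, of order $\ell$ say. Each of the four functions either has a pole of order $\ell/q$ at $y$, or takes there a value that is a finite pole of $A$ or $B$. The latter poles are simple and non-zero, so in the second case the function equals a non-zero constant plus $O(1/t)$. By \eqref{eq:rel}, the two sides of that relation have equally many infinite factors at $y$. Our choices of $L$ will be unchanged when we exchange the letters $z$ and $w$ and conjugate the constants. So it is enough to consider three types of poles:
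\[
\text{(i) all four are infinite;}\qquad\text{(ii) only $z_1,z_2$ are;}\qquad\text{(iii) only $z_1,w_2$ are.}
\]

Suppose first that $zQ'(z)=az^q$. Take $d=q$, $\alpha=a$ and $\beta=\bar a$. Since $n$ is real, each of the terms $aZ_j$, $\bar aW_j$ that is infinite at $y$ equals $t-n+o(1)$. In type (i) this gives $L\to0$. In types (ii) and (iii), the two infinite terms of $L$ cancel up to $o(1)$, and their ratio tends to $1$. As $aZ_1\cdot\bar aW_1=aZ_2\cdot\bar aW_2$, the two finite terms have the same value at $y$, and they cancel as well.

Otherwise, $A(z)=az^q\big(1+a'z^{-d}+O(z^{-d-1})\big)$ with $aa'\ne0$ and $1\le d<q$. Put $p:=-da'/q$, and take this $d$ with $\alpha=\bar p$ and $\beta=p$. Raising \eqref{eq:t} to the power $d/q$, we see that each of $Z_j-p$, $W_j-\bar p$ that is infinite at $y$ equals a non-zero constant multiple of $t^{d/q}$ plus $o(1)$. Note also that $Z_1/t\to0$, since $d<q$.
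\begin{itemize}
\item In type (i), Observation \ref{obs:centre} gives $L\to0$.
\item In type (ii), $z_2/z_1=w_1/w_2=c+O(1/t)$ for some $c\neq0$, so $Z_2=c^dZ_1+o(1)$. Also $Z_2-p=\lambda(Z_1-p)+o(1)$ for some $\lambda$. As $p\ne0$, this forces $c^d=\lambda=1$. Hence $Z_1-Z_2$ and $W_1-W_2$ both tend to $0$.
\item In type (iii), $w_2/z_1=w_1/z_2=c+O(1/t)$, so $W_2=c^dZ_1+o(1)$. Also $W_2-\bar p=\lambda(Z_1-p)+o(1)$. This forces $\bar p=c^dp$. Hence $\bar pZ_1-pW_2$ and $pW_1-\bar pZ_2$ both tend to $0$.
\end{itemize}
In all cases $L\to0$, and Observation \ref{obs:L} gives the desired contradiction.

\subsection{The function $A$ is transcendental}\label{sec:trans}
\begin{lem}
The functions $z_1,z_2,w_1,w_2$ have the same poles, with the same orders.
\end{lem}
\begin{proof}
If one of them had a pole where another is finite, then by \eqref{eq:t} $A$ or $B$ would have a limit at infinity. Now suppose that two of them have poles of orders $\ell<\ell'$ at $y$, and write them as $u^{-\ell}$ and $\tilde u^{-\ell'}$ in suitable local coordinates $u,\tilde u$.

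Let $S(r)$ be the spherical area of the image of $\{|z|<r\}$ under $A$, counted with multiplicity. It is the same for $B$, and it is unbounded because $A$ is transcendental. The spherical area covered by $t$ on $\{s<|u|<s_0\}$ is $\ell S(s^{-\ell})+O(1)$ as $s\to0$. Since $|u|$ and $|\tilde u|$ are comparable, this area is also at least $\ell'S(cs^{-\ell'})+O(1)$ for some $c>0$. For small $s$, the latter is at least $\ell'S(s^{-\ell})+O(1)$. So $S$ is bounded, a contradiction.
\end{proof}

Let $q$ be a common multiple of the orders of all the poles, and put $F(\zeta):=A(\zeta^q)$, so that $F^*(\zeta)=B(\zeta^q)$. Among the holomorphic germs $c\zeta+c_0+c_1/\zeta+\cdots$ at infinity with $c\ne0$, consider
\[
\cG:=\{g\colon F\circ g=F\}\qquad\text{and}\qquad\cH:=\{h\colon F^*\circ h=F\}.
\]
At a pole of order $\ell$, choose a local coordinate $u$ with $z_1=u^{-\ell}$ and substitute $u=\zeta^{-q/\ell}$. Taking $q$-th roots, we obtain $g\in\cG$ and $h_1,h_2\in\cH$, depending on the pole, such that
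\begin{equation}\label{eq:param}
z_1=\zeta^q,\qquad z_2=g(\zeta)^q,\qquad w_j=h_j(\zeta)^q,\qquad \zeta\,h_1(\zeta)=g(\zeta)\,h_2(\zeta).
\end{equation}
The last identity follows from \eqref{eq:rel} for a suitable choice of the root $h_1$.

The set $\cG$ is a group under composition, and $\cH=h\circ\cG$ for any $h\in\cH$. The rotation $\omega(\zeta):=e^{2\pi i/q}\zeta$ belongs to $\cG$, and $\omega\circ\cH=\cH$. Since $z_2/z_1$ is not constant, $\cG$ contains non-linear germs. So there is a largest integer $m\ge1$ such that every $\gamma\in\cG\cup\cH$ has the form $c\zeta(1+O(\zeta^{-m}))$. We expand its $m$-th power as
\begin{equation}\label{eq:expand}
\gamma(\zeta)^m=\lambda(\gamma)\Big(\zeta^m+b(\gamma)+\sum_{j\ge1}b_j(\gamma)\zeta^{-j}\Big),\qquad \kappa(\gamma):=b_m(\gamma),
\end{equation}
and associate with $\gamma$ the affine map $\hat\gamma(Z):=\lambda(\gamma)(Z+b(\gamma))$. By the choice of $m$, not all of the $b(\gamma)$ vanish. Substituting one expansion into another gives
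\begin{equation}\label{eq:compose}
\widehat{\gamma\circ\gamma'}=\hat\gamma\circ\hat\gamma'\qquad\text{and}\qquad\kappa(\gamma\circ\gamma')=\kappa(\gamma')+\frac{\kappa(\gamma)}{\lambda(\gamma')^2}.
\end{equation}
For the second formula, note that $\gamma'(\zeta)^{-j}$ is a multiple of $\zeta^{-j}+O(\zeta^{-j-m})$, and so has no term $\zeta^{-m}$ when $j\ge1$ and $j\ne m$. Let $\hat\cG:=\{\hat g\colon g\in\cG\}$.

\begin{lem}\label{lem:parabolic}
Suppose that $\hat\cG$ contains a non-trivial translation. Then
\begin{enumerate}[label=(\alph*),nosep]
\item $\lambda(g)=\pm1$ for every $g\in\cG$;
\item every $g\in\cG$ with $\hat g=\mathrm{id}$ has finite order.
\end{enumerate}
\end{lem}
\begin{proof}
We write $\tau^{\circ j}$ for iterates. Take $\tau\in\cG$ with $\hat\tau$ a non-trivial translation. Replacing $\tau$ by $\tau^{\circ m}$, we may assume that
\[
\tau(\zeta)=\zeta+\tfrac bm\zeta^{1-m}+O(\zeta^{-m}),\qquad\tau(\zeta)^m=\zeta^m+b+O(1/\zeta),\qquad b\neq0.
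\]
The flower theorem applies to $\tau$ at infinity. Any orbit $\zeta_j=\tau^{\circ j}(\zeta_0)$ tending to infinity satisfies $\zeta_j^m\sim jb$.

We first show that $F$ has finitely many poles. If not, then after possibly replacing $\tau$ by $\tau^{-1}$, there is such an orbit consisting of poles. As $qF(\zeta)/\zeta$ is the logarithmic derivative of $f(\zeta^q)$, its residue $n_j$ at $\zeta_j$ is a positive integer. From $F\circ\tau=F$ we get
\[
\frac{n_{j+1}}{n_j}=\frac{\zeta_j\tau'(\zeta_j)}{\tau(\zeta_j)}=1-b\zeta_j^{-m}+O(\zeta_j^{-m-1})=1-\frac{1+o(1)}j .
\]
So $(n_j)$ is eventually strictly decreasing, which is absurd.

(a) Now $F$ is holomorphic and unbounded in some region $\{|\zeta|\ge r_0\}$. For large $r$, its maximum modulus on $\{r_0\le|\zeta|\le r\}$ is attained only on the outer circle, say at $\xi_r$. For fixed $g\in\cG$ and large $r$, the identity $F(g(\xi_r))=F(\xi_r)$ therefore forces $|g(\xi_r)|\ge|\xi_r|$. Applied to $g$ and $g^{-1}$, this gives $|\lambda(g)|=1$. Applied to $\tau$ and $\tau^{-1}$, it gives
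\[
|\xi_r^m\pm b+o(1)|\ge|\xi_r^m|.
\]
So every limit point of $\xi_r^m/r^m$ is orthogonal to $b$. The same argument for $g\circ\tau\circ g^{-1}$ shows that it is orthogonal to $\lambda(g)b$. Hence $\lambda(g)$ is real.

(b) If $\hat g=\mathrm{id}$, then $g^{\circ m}(\zeta)=\zeta+O(\zeta^{-m})$. Take a small disc $D$, centred at $\zeta_0$, on which $F$ is injective and the iterates of $\tau$ tend to infinity. Then $\tau^{\circ j}$ is univalent on $D$, and $F$ is injective on $\tau^{\circ j}(D)$. We have
\[
\tau(\zeta)^{m-1}\tau'(\zeta)=\zeta^{m-1}\big(1+O(\zeta^{-m-1})\big)\qquad\text{and}\qquad\sum_j|\zeta_j|^{-m-1}<\infty.
\]
So $|(\tau^{\circ j})'(\zeta_0)|$ is comparable to $|\zeta_j|^{1-m}$. By Koebe's theorem, $\tau^{\circ j}(D)$ contains a disc about $\zeta_j$ of comparable radius. For large $j$ this disc contains $g^{\circ m}(\zeta_j)$, and injectivity of $F$ gives $g^{\circ m}(\zeta_j)=\zeta_j$. Thus $g^{\circ m}=\mathrm{id}$.
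\end{proof}

We can now choose $d,\alpha,\beta$. There are three cases.

\medskip\noindent\emph{Case 1: $\hat\cG$ contains no non-trivial translation.}
Commutators of affine maps are translations, so $\hat\cG$ is abelian and has a common fixed point $p$. The point $p':=\hat h(p)$ does not depend on $h\in\cH$. We have $(p,p')\ne(0,0)$, since not all $b(\gamma)$ vanish. The map $\hat\omega(Z)=e^{2\pi im/q}Z$ fixes both $p$ and $p'$, so $d:=m/q$ is an integer. By \eqref{eq:param}, at every pole,
\[
Z_2-p=\lambda(g)(Z_1-p)+o(1),\qquad W_j-p'=\lambda(h_j)(Z_1-p)+o(1).
\]
With $\alpha=p'$ and $\beta=p$, Observation \ref{obs:centre} gives $L\to0$.

\medskip
In the remaining cases $\hat\cG$ contains a non-trivial translation, and Lemma \ref{lem:parabolic} applies. Fix $h_0\in\cH$ and put $\lambda_0:=\lambda(h_0)$.

\medskip\noindent\emph{Case 2: $\lambda(g)=1$ for all $g\in\cG$.}
Then $\lambda\equiv\lambda_0$ on $\cH$, and $d:=m/q$ is an integer because $\lambda(\omega)=1$. Take $\alpha=\lambda_0$ and $\beta=1$. At every pole, both factors on the right of \eqref{eq:factor} are bounded. So $L=O(1/Z_1)\to0$.

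\medskip\noindent\emph{Case 3: $\lambda(\sigma)=-1$ for some $\sigma\in\cG$.}
By \eqref{eq:compose} and Lemma \ref{lem:parabolic}(a), $\kappa$ is a homomorphism from $\cG$ to $(\C,+)$. By Lemma \ref{lem:parabolic}(b), it vanishes on every germ whose affine map is the identity. For $g\in\cG$, the germ $g\circ g$ is of this kind if $\lambda(g)=-1$, and $g\circ\sigma\circ g\circ\sigma^{-1}$ is if $\lambda(g)=1$. Either way, $2\kappa(g)=0$. Hence $\kappa$ vanishes on $\cG$ and, by \eqref{eq:compose}, is constant on $\cH$.

Now fix a pole, and raise the last identity in \eqref{eq:param} to the power $m$. Comparing leading terms and then constant terms in \eqref{eq:expand} gives
\[
\kappa(h_1)=\kappa(g)+\kappa(h_2)+b(g)b(h_2),\qquad\text{and so}\qquad b(g)b(h_2)=0.
\]
Since $\lambda(\omega)=\pm1$, the number $d:=2m/q$ is an integer. Take $\alpha=\lambda_0^2$ and $\beta=1$. As $\lambda(g)^2=1$ and $\lambda(h_2)^2=\lambda_0^2$, \eqref{eq:factor} reads
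\[
\zeta^{2m}L=\lambda_0^2\big(2b(g)\zeta^m+o(\zeta^m)\big)\big(2b(h_2)\zeta^m+o(\zeta^m)\big)=o(\zeta^{2m}).
\]
So $L\to0$ once more.

\medskip
In each case, Observation \ref{obs:L} contradicts our assumption that neither $z_2/z_1$ nor $w_2/z_1$ is constant. This completes the proof of Proposition \ref{prop:rigid}.\hfill$\square$

\subsection{Returning to the maximum modulus}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I$ be an interval as in Lemma \ref{lem:curves}, and let $z_1(s),z_2(s)$ be two of the functions given there. Differentiate $\log M(s)=\log|f(z_j(s))|$. Since $A(z_j(s))$ is real and $|z_j(s)|=s$, we get
\[
\frac{sM'(s)}{M(s)}=A(z_j(s))\,\Re\frac{sz_j'(s)}{z_j(s)}=A(z_j(s)),\qquad j=1,2.
\]
Call this common value $t(s)$. It is real analytic and non-constant, so on a subinterval we may use $t$ as the variable. Then $z_1$ and $z_2$ extend to branches of $A^{-1}$ at a real point. They satisfy \eqref{eq:rel}, because both sides equal $s^2$ for real $t$.

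By Proposition \ref{prop:rigid} and the identity theorem, there is a constant $c$, necessarily unimodular, such that $z_2(s)=cz_1(s)$ throughout $I$ or $z_2(s)=c\,\overline{z_1(s)}$ throughout $I$. In the first case $A(cz)=A(z)$ along an arc, and in the second $A(cz)=B(z)$ along an arc. These identities then hold everywhere. By Observation \ref{obs:sym}, the map $z\mapsto cz$, respectively $z\mapsto c\bar z$, belongs to $\Sym(f)$.

So any two maximum modulus points of modulus $s\in I$ lie in the same orbit. Conversely, $\Sym(f)$ preserves the set of maximum modulus points. The remaining statements follow from Observation \ref{obs:sym}.
\end{proof}

\section{A sequence of entire functions -- The proof of Theorem \ref{thm:approx}}
Our building block is a classical entire function $\varphi$ with $|\varphi|\le1$ outside the half-strip $\{\Re z>0,\ |\Im z|<\pi\}$ and $|\varphi(x)|\to\infty$ as $x\to+\infty$. It is obtained from the Cauchy integral of $\exp(e^z)$ over the boundary of the half-strip; see \cite[Part III, Problems 158--160]{PolyaSzego}. Rotated copies of one function have exactly the same maximum modulus, so we shall add many such copies in a region where everything else has been made small.

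For $n\ge1$, choose integers $N_n\ge\max_{[0,n+2]}N$ and numbers $\eta_n>0$ with
\[
\eta_1\le\tfrac1{100},\qquad\eta_{n+1}\le\tfrac12\eta_n,\qquad10\eta_n<\min_{[0,n+3]}\eps .
\]
For $1\le j\le N_n$, put $\theta_{n,j}:=n\pi+j/(N_n+1)$, and define
\begin{align*}
R_n&:=\{re^{i\theta}\colon n\le r\le n+2,\ |\theta-n\pi|\le1\},\\
S_{n,j}&:=\Big\{re^{i\theta}\colon r>n,\ |\theta-\theta_{n,j}|<\tfrac1{3(N_n+1)}\Big\}.
\end{align*}
Consecutive regions $R_n$ lie in opposite half-planes. For fixed $n$, the sectors $S_{n,j}$ are disjoint and miss $R_{n\pm1}$.

Start with $f_0(z):=1+z+iz^2$, and suppose that $f_{n-1}$ has been defined. The compact sets $\{|z|\le n+\frac12\}\cup R_n$ and $R_{n+1}$ are disjoint, and their union has connected complement. By Runge's theorem, there is a polynomial $p_n$ such that, with $u_n:=f_{n-1}+p_n$,
\begin{equation}\label{eq:runge}
|p_n|\le\eta_n\ \text{ on }\{|z|\le n+\tfrac12\}\cup R_n,\qquad|u_n|\le\eta_n\ \text{ on }R_{n+1}.
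\end{equation}
Next, set
\[
\varphi_n(z):=\frac{\eta_n}{N_n}\,\varphi\big(K_n(z-n)\big),\qquad H_n(z):=\sum_{j=1}^{N_n}\varphi_n(e^{-i\theta_{n,j}}z),\qquad f_n:=u_n+H_n.
\]
Here $K_n>0$ is so large that the $j$-th summand of $H_n$ has modulus at most $\eta_n/N_n$ outside $S_{n,j}$, and
\begin{equation}\label{eq:dominate}
M_{\varphi_n}(r)\ge M_{u_n}(n+\tfrac32)+(n+1)^n\qquad\text{for }r\ge n+\tfrac12 .
\end{equation}
Since $|f_n-f_{n-1}|\le2\eta_n$ on $\{|z|\le n\}$, the sequence $(f_n)$ converges locally uniformly to an entire function $f$.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Fix $n\ge2$ and $r\in[n+\frac12,n+\frac32]$, and put $\eta:=\eta_{n-1}$. All estimates below are on the circle $\{|z|=r\}$. There,
\[
|f-u_n-H_n-H_{n+1}|\le|p_{n+1}|+\sum_{l\ge n+2}|p_l+H_l|\le3\eta_{n+1}\le\eta .
\]
By \eqref{eq:runge}, we have $|u_n|\le\eta_n$ on $R_{n+1}$, and $|u_n|=|u_{n-1}+H_{n-1}+p_n|\le\frac52\eta$ on $R_n$. Hence $|f-H_l|\le4\eta$ on $R_l$ for $l\in\{n,n+1\}$. For these $l$ we deduce that
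\begin{equation}\label{eq:peaks}
|f(z)-\varphi_l(e^{-i\theta_{l,j}}z)|\le5\eta\ \text{ on }S_{l,j},\qquad|f|\le5\eta\ \text{ on }R_l\setminus\bigcup_jS_{l,j}.
\end{equation}
Outside $R_n\cup R_{n+1}$, \eqref{eq:dominate} gives $|f|\le|u_n|+2\eta\le M_{\varphi_n}(r)$.

Let $l\in\{n,n+1\}$ be an index for which $M_{\varphi_l}(r)$ is largest. The estimates above show that $M_f(r)\le M_{\varphi_l}(r)+5\eta$. As $M_{\varphi_l}(r)>1$, the $j$-th summand of $H_l$ attains this maximum modulus at a point $\alpha_j\in S_{l,j}$; in particular, $r>l$. Let $\beta_j$ be the point of the circle with argument $\theta_{l,j}+\frac1{2(N_l+1)}$. It lies in $R_l$ and outside all the sectors $S_{l,i}$. By \eqref{eq:peaks}, for $1\le j\le N_l$,
\[
|f(\alpha_j)|\ge M_{\varphi_l}(r)-5\eta\ge M_f(r)-10\eta>M_f(r)-\eps(r),\qquad|f(\beta_j)|\le5\eta<\eps(r).
\]
These points alternate along the circle, and $N_l\ge N(r)$. This proves (a). Together with \eqref{eq:dominate}, it also gives $M_f(n+1)\ge(n+1)^n-1$, so $f$ is transcendental.

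Finally, $|f-f_0|\le4\eta_1$ on the unit disc. So the first three Taylor coefficients $c_0,c_1,c_2$ of $f$ are within $1/25$ of $1,1,i$. In particular, $c_0c_1\neq0$, so $\mu_f=1$. Moreover, $c_0c_2/c_1^2$ is not real. This quantity is unchanged when $f$ and $z$ are multiplied by non-zero constants, so no such change makes all the coefficients real. Theorem \ref{thm:main} now gives (b).
\end{proof}

\end{document}
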